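\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cS{\mathcal{S}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Spin chains with a higher conservation law]{A normal form theorem for spin chains with a higher conservation law}
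\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum spin chain is expected to have either infinitely many local conserved charges or only the obvious ones. This dichotomy, and the classification of the chains on its integrable side, are known for certain classes of short range interactions. We prove both for spin-$\frac12$ chains of arbitrary finite range that conserve the magnetisation, under the generic assumption that a single flipped spin can hop across the whole range of the interaction and can reach every site. Such a chain has one nontrivial magnetisation-conserving local charge if and only if it commutes with a nearest-neighbour XXZ Hamiltonian. It is then a free fermion chain or a linear combination of XXZ charges. The central step shows that one charge forces the Bethe ansatz to be exact; it rests on the vanishing of a cohomology group, which we compute by the method that Casati and Wang used for difference Hamiltonian operators. As an application, a Heisenberg chain with connected couplings of any finite range greater than one has no translation invariant local charges besides the energy and the total spin.
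\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A translation invariant quantum spin chain is described by a Hamiltonian $H=\sum_j h_j$ whose density involves finitely many sites. Its \emph{charges} are the operators of the same form that commute with $H$. The existence of infinitely many of them is the usual working definition of integrability.

The basic example is the XXZ chain. Let $b_j^\dagger$ and $b_j$ create and annihilate a flipped spin, or \emph{magnon}, at the site $j$ of a spin-$\frac12$ chain. Put $n_j=b_j^\dagger b_j$ and $N=\sum_j n_j$. Then
\begin{equation}\label{eq:xxz}
H_{\Delta,\kappa}=\sum_j\left(\kappa\, b_{j+1}^\dagger b_j+\kappa^{-1}b_j^\dagger b_{j+1}+2\Delta\, n_jn_{j+1}\right),\qquad \Delta\in\C,\ \kappa\in\C^*,
\end{equation}
is solved by the Bethe ansatz \cite{B31,O58}, and its transfer matrix provides an infinite sequence of charges \cite{L76,GM95a}. For $\Delta=0$ the Jordan--Wigner transformation turns it into a chain of free fermions.

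Experience suggests that one charge beyond the obvious ones should already imply infinitely many. Grabowski and Mathieu \cite{GM95b} proposed a test of this kind for nearest-neighbour chains, and versions of it are routinely used to search for integrable chains of longer range \cite{BFLL13,GP21,ALM26}. Two problems arise: to prove the dichotomy, and to find all the chains that pass the test.

Shiraishi \cite{S19} introduced a method for proving that a given chain has no nontrivial charge. It has led to the classification of the spin-$\frac12$ chains with symmetric two-spin interactions between nearest \cite{YCS24} and next-nearest \cite{S24,S25} neighbours, and to the dichotomy for isotropic nearest-neighbour chains of any spin \cite{SY25}. Hokkyo \cite{H25} has proved that a nearest-neighbour chain has infinitely many charges once its energy current is conserved. Gombor and Pozsgay \cite{GP21} have classified three-site Hamiltonians with various symmetries, assuming a higher charge of a prescribed form. These results concern interactions of short range. We know of no classification valid for every range.

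Our purpose is to give one for the chains that conserve $N$; we call the operators with this property \emph{neutral}. We say that a neutral Hamiltonian has \emph{range} $a$ if its terms occupy at most $a+1$ consecutive sites. Multi-spin terms are allowed, and no Hermiticity or reflection symmetry is assumed. Let $e_r$ be the amplitude for an isolated magnon to hop by $r$ sites. We call $H$ \emph{nondegenerate} if
\begin{equation}\label{eq:nondeg}
e_a\,e_{-a}\neq0,\qquad \gcd\{r\mid e_r\neq0\}=1 .
\end{equation}
For each $a$, these conditions hold on an open dense set of Hamiltonians.

\begin{theorem}\label{main}
Let $H$ be a nondegenerate Hamiltonian of any range $a\geq1$. The following are equivalent:
\begin{enumerate}
\item $H$ has a neutral charge that is not a linear combination of the identity, $N$ and $H$;
\item $H$ has infinitely many linearly independent neutral charges;
\item $[H,H_{\Delta,\kappa}]=0$ for some $\Delta\in\C$ and $\kappa\in\C^*$.
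\end{enumerate}
In this case $H$ and $H_{\Delta,\kappa}$ have the same neutral charges, and these commute with each other. Up to an additive constant, $H$ is a fermion bilinear if $\Delta=0$, and a linear combination of $N$ and of the transfer matrix charges of $H_{\Delta,\kappa}$ if $\Delta\neq0$.
\end{theorem}

Thus, among nondegenerate chains, increasing the range produces no new integrable hierarchy. Nothing is assumed about the range or the form of the charge in (1), and the statement is not perturbative. Neither condition in \eqref{eq:nondeg} can be dropped from the classification.

The strategy comes from the Darboux--Getzler theorem of Casati and Wang \cite{CW20}. They reduce a normal form problem for difference Hamiltonian operators to the vanishing of a cohomology group. To compute it, they lift the complex from local functionals to densities, where a Poincar\'e lemma applies, and descend through the long exact sequence attached to the shift operator. We apply this scheme to the complex defined by two commuting operators on the space of $k$ magnons. The failure of the Bethe ansatz is a cocycle in this complex, and the cohomology vanishes as soon as $k\geq3$. This is a lattice form of the principle that higher charges force the scattering to factorise \cite{P80}. The use of one symmetry to remove all higher obstructions also has a precedent in the work of Sanders and Wang \cite{SW98} on evolution equations.

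\medskip
The paper is organized as follows. In Section \ref{sec:formalism} we set up the formalism and prove that a neutral charge is determined by its action on one magnon. In Section \ref{sec:bethe} we compute the cohomology and deduce the Bethe ansatz. In Section \ref{sec:normal} we determine the scattering amplitude and prove Theorem \ref{main}. Section \ref{sec:applic} contains applications to Heisenberg chains and to spinless fermions. In Section \ref{sec:stretch} we discuss what happens when \eqref{eq:nondeg} fails.

\section{Local charges and their action on magnons}\label{sec:formalism}

\subsection{Local operators and local functionals}
Let $\A$ be the algebra of operators acting on finitely many sites of the chain $\Z$, and let $\cS$ be the shift by one site. A basis of $\A$ is given by the monomials
$$
\prod_{i\in X}b_i^\dagger\prod_{j\in Y}b_j,\qquad X,Y\subset\Z\ \text{finite}.
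$$
The \emph{type} of such a monomial is $(|X|,|Y|)$. Its \emph{window} is the smallest interval $[m,m']$ containing $X\cup Y$, and its \emph{range} is $m'-m$.

As in \cite{CW20}, we call \emph{local functionals} the elements of $\F=\A/(\cS-1)\A$, and we write $\int f$ for the class of $f$. It stands for the formal sum $\sum_j\cS^jf$. The space $\F$ is a Lie algebra with the bracket
$$
\Big[\int f,\int g\Big]=\int\sum_j\,[\cS^jf,g].
$$
The range of a functional is the largest range of its monomials. A \emph{charge} of $H\in\F$ is an element of $\F$ commuting with $H$. The functional $\int1$ is central and never appears in a bracket; from now on all functionals are taken without constant term.

A functional is \emph{neutral} if all its monomials have type $(k,k)$ for various $k$. The \emph{symbol} of a neutral functional $Q$ is the Laurent polynomial $q(z)=\sum_r q_rz^r$, where $q_r$ is the coefficient of $\int b_r^\dagger b_0$ in $Q$. Its \emph{degree} is the largest $|r|$ with $q_r\neq0$. The symbol of $N$ is $1$, and that of $H$ is denoted by $e(z)=\sum_re_rz^r$.

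\begin{definition}
A neutral $H\in\F$ of range $a\geq1$ has \emph{full range} if $e_ae_{-a}\neq0$. It is \emph{nondegenerate} if, in addition, $e(\zeta z)=e(z)$ holds only for $\zeta=1$.
\end{definition}
This is the same as \eqref{eq:nondeg}. We use one classical fact about the XXZ chain \cite{L76,GM95a}: for every $\Delta$, the transfer matrix gives neutral charges $Q_2,Q_3,\ldots$ of $H_{\Delta,1}$, and the symbol of $Q_r$ has degree $r-1$. The same holds for $H_{\Delta,\kappa}$, which is the image of $H_{\Delta,1}$ under the substitution $b_j^\dagger\mapsto\kappa^jb_j^\dagger$, $b_j\mapsto\kappa^{-j}b_j$.

\subsection{The magnon sectors}
A \emph{configuration} of $k$ magnons is a sequence of integers $x=(x_1<\dots<x_k)$, and its \emph{span} is $x_k-x_1$. Let $\cP_k=\C[z_1^{\pm1},\dots,z_k^{\pm1}]$. We identify the state with magnons at $x$ with the monomial $z^x=z_1^{x_1}\cdots z_k^{x_k}$, and we denote by $\cH_k\subset\cP_k$ the linear span of these \emph{increasing} monomials.

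Neutral functionals act on each $\cH_k$, and the bracket acts as the commutator. A neutral functional that acts as zero on all the $\cH_k$ vanishes, because its part of lowest type $(k,k)$ can be read off from the action on $\cH_k$. The shift acts as multiplication by $K=z_1\cdots z_k$. On $\cH_1$ a functional acts as multiplication by its symbol, so the symbol of a commutator is zero.

Let $H$ have range $a$. A monomial of $H$ can create a magnon at $x_k+a$ only if its window is $[x_k,x_k+a]$, and this window contains a single magnon. Hence
\begin{equation}\label{eq:top}
Hz^x=e_a\,z_k^a\,z^x+\big(\text{terms } z^y \text{ with } y_k<x_k+a\big),
\end{equation}
and similarly at the left end. For two magnons we use $z_2,z_2^2,\ldots$ as a basis of $\cH_2$ over $\C[K^{\pm1}]$, and we get
\begin{align}
Hz_2^r&=(e_a+e_{-a}K^{-a})\,z_2^{r+a}+\text{lower powers of }z_2, && r\geq1,\label{eq:two-top}\\
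Hz_2^r&=\big(e(z_1)+e(z_2)\big)\,z_2^r, && r>a.\label{eq:two-free}
\end{align}

For a neutral $Q$ and an interval $I$ of indices, let $Q_Iz^x\in\cP_k$ be the result of applying $Q$ to the factor $\prod_{i\in I}z_i^{x_i}$ and leaving the other factors unchanged.

\begin{lemma}\label{lem:cluster}
Let $k\geq3$. If the span of $x$ exceeds the range of $Q$, then
$$
Qz^x=\big(Q_{[1,k-1]}+Q_{[2,k]}-Q_{[2,k-1]}\big)z^x .
$$
\end{lemma}
\begin{proof}
It is enough to consider one monomial of $Q$, at a fixed position. If its window contains no magnon, all four terms vanish. Otherwise the window lies to the left of $x_k$ or to the right of $x_1$. In the first case the monomial does not involve the last magnon, so the left hand side equals the first term on the right and the other two cancel. The second case is symmetric.
\end{proof}

\subsection{Kernels of bounded span}
The next lemma follows the longest terms of a commutator, in the spirit of \cite{S19}. Let $F\supset\C$ be a field and $K\in F^*$. Consider $F$-valued matrices $\phi(x,y)$, whose rows and columns are indexed by configurations of $k$ and $l$ magnons respectively. The span of $(x,y)$ is the span of $x\cup y$. We denote by $\cC_{k,l}(K)$ the space of matrices that satisfy $\phi(\cS x,\cS y)=K\phi(x,y)$ and vanish on all pairs of large span. The \emph{span} of $\phi\neq0$ is the largest span in its support.

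\begin{lemma}\label{lem:span}
Let $H$ have full range $a$, let $k+l\geq3$, and let $c\in F$. If $\phi\in\cC_{k,l}(K)$ has span $\ell$, then $H\phi-\phi H+c\,\phi$ has span $\ell+a$. In particular it is not zero.
\end{lemma}
\begin{proof}
Regard $(x,y)$ as a set of $m=k+l$ particles of two species, at positions $p_1\leq\dots\leq p_m$. Since $m\geq3$, we have $\ell\geq1$. Each term of $H\phi-\phi H$ applies a monomial of $H$, or its transpose, to one species. If this extends the pair at both ends, the result has span at most $a<\ell+a$. If it extends the pair at one end, the span grows by at most $a$. As in \eqref{eq:top}, it grows by exactly $a$ only when a particle at that end hops outwards by $a$ sites, and the coefficient of this hop is $\pm e_{\pm a}\neq0$.

Among the pairs of span $\ell$ in the support of $\phi$, choose $w$ with the largest last gap $p_m-p_{m-1}$. Let $w^+$ be obtained from $w$ by moving a rightmost particle by $a$ sites to the right. The only pair of span $\ell$ that produces $w^+$ by a hop at the right end is $w$. A pair of span $\ell$ that produces $w^+$ by a hop at the left end has the same last gap as $w^+$, because $m\geq3$; hence $\phi$ vanishes on it. The entry at $w^+$ is therefore a nonzero multiple of $\phi(w)$.
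\end{proof}

Every charge of a neutral $H$ is a sum of charges of definite \emph{weight} $s$, that is, with all monomials of type $(l+s,l)$ for various $l$.

\begin{proposition}\label{prop:symbol}
Let $H$ have full range $a$.
\begin{enumerate}
\item A neutral charge of $H$ with zero symbol vanishes.
\item If $e_a+e_{-a}\neq0$, then $H$ has no nonzero charge of weight $|s|\geq2$, and the charges of weight $1$ and of weight $-1$ form spaces of dimension at most one.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\int f\neq0$ be a charge of definite weight, and let $(k,l)$ be the lowest type occurring in it. We may assume that $f$ has no monomials of lower type. Then $f$ kills the states with fewer than $l$ magnons, and its matrix on $\cH_l$ consists of the coefficients of its monomials of type $(k,l)$. Since $H$ preserves the number of magnons, the same is true of $[H,f]$. Summing over translations, we obtain a nonzero $\phi\in\cC_{k,l}(1)$ with $H\phi=\phi H$. By Lemma \ref{lem:span}, $k+l\leq2$. This proves (1).

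If $e_a+e_{-a}\neq0$, the types $(2,0)$ and $(0,2)$ are excluded by \eqref{eq:two-top} at $K=1$, applied to $H$ and to its transpose. The spaces $\cC_{1,0}(1)$ and $\cC_{0,1}(1)$ are one-dimensional, and (2) follows.
\end{proof}

\section{The Bethe ansatz from a single charge}\label{sec:bethe}
In this section $H$ is nondegenerate of range $a$, and $Q$ is a neutral charge of $H$ that is not a linear combination of $N$ and $H$. By Proposition \ref{prop:symbol}, the Laurent polynomials $1$, $e$ and the symbol $q$ of $Q$ are linearly independent. For $k$ magnons we write
$$
K=\prod_{i=1}^kz_i,\qquad E=\sum_{i=1}^ke(z_i),\qquad G=\sum_{i=1}^kq(z_i).
$$
Given $A\in\cP_2$, we define the \emph{Bethe transform}
\begin{equation}\label{eq:bethe}
\Psi_k\colon\cP_k\to\cP_k,\qquad \Psi_k(p)=\sum_{\pi\in S_k}\sgn(\pi)\;\pi\Big(p\prod_{i<j}A(z_i,z_j)\Big),
\end{equation}
where $\pi$ permutes the variables. This map is linear over the symmetric Laurent polynomials, and $\Psi_1$ is the identity. Our goal is to find $A$ such that
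\begin{equation}\label{eq:intertwine}
\Psi_k(Hv)=E\,\Psi_k(v),\qquad \Psi_k(Qv)=G\,\Psi_k(v)\qquad\text{for all } v\in\cH_k
\end{equation}
holds for every $k$.

\subsection{Two magnons}
We write $\bar p(z_1,z_2)=p(z_2,z_1)$ and $J=z_1+z_2$. The ring $\cP_2$ is free, with basis $1,z_1$, over the ring $\Lambda=\C[K^{\pm1},J]$ of symmetric Laurent polynomials. We call $A=\alpha+\beta z_1$ \emph{reduced} if $\alpha,\beta\in\Lambda$ are coprime.

The following lemma says that two magnons can only exchange their momenta. It is proved in Appendix \ref{app:diffraction}.

\begin{lemma}\label{lem:diffraction}
Let $\xi$ be an element of an algebraic closure of $\C(z_1,z_2)$ such that
$$
e(\xi)+e(K/\xi)=E,\qquad q(\xi)+q(K/\xi)=G.
$$
Then $\xi=z_1$ or $\xi=z_2$.
\end{lemma}

We now construct the joint eigenfunction, as one does for commuting difference operators \cite{K78}.

\begin{proposition}\label{prop:two}
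There is a reduced $A\in\cP_2$ for which \eqref{eq:intertwine} holds with $k=2$.
\end{proposition}
\begin{proof}
Let $\mathcal E$ be the space of $\C[K^{\pm1}]$-linear maps $\psi\colon\cH_2\to\C(K,E)$ such that $\psi\circ H=E\psi$, and put $\psi_r=\psi(z_2^r)$. By \eqref{eq:two-top}, $\mathcal E$ has dimension $a$ over $\C(K,E)$. The operator $Q$ acts on it by $\psi\mapsto\psi\circ Q$.

Extend the scalars to an algebraic closure of $\C(z_1,z_2)$. The equation $e(\xi)+e(K/\xi)=E$ has $2a$ roots. They are distinct and conjugate over $\C(K,E)$, because the equation is linear in $E$ and hence irreducible. By \eqref{eq:two-free}, the sequence $(\psi_r)_{r\geq1}$ satisfies a linear recurrence of order $2a$ with these characteristic roots. Hence
$$
\psi_r=\sum_\xi c_\xi\,\xi^r\qquad\text{for all } r\geq1 .
$$
For large $r$ we have $Qz_2^r=Gz_2^r$. It follows that $Q$ multiplies $c_\xi$ by $q(\xi)+q(K/\xi)$, so one of these elements is an eigenvalue of $Q$ on $\mathcal E$. They are all conjugate over $\C(K,E)$, and therefore $G$ is an eigenvalue.

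Choose an eigenvector $\psi$ for $G$ with values in $\C(K,E,G)$, so that each $\psi_r$ is symmetric in $z_1,z_2$. By Lemma \ref{lem:diffraction} it involves only the roots $z_1$ and $z_2$. Thus $\psi_r=\gamma z_2^r+\bar\gamma z_1^r$ for some nonzero $\gamma\in\C(z_1,z_2)$. Choose a symmetric rational function $h$ such that $A=h\,(z_2-z_1)\gamma$ is a reduced Laurent polynomial. Then
$$
\Psi_2(z_2^r)=Az_2^r-\bar Az_1^r=h\,(z_2-z_1)\psi_r ,
$$
which proves \eqref{eq:intertwine}.
\end{proof}

\subsection{The auxiliary complex}
Let $k\geq3$ and $F=\C(z_1,\dots,z_k)$. The operators $\cS$, $H$, $Q$ act by transposition on $F$-valued functions on the configurations of $k$ magnons: $(H^t\phi)(x)=\phi(Hz^x)$, where $\phi$ is extended linearly to $\cH_k$. The operators $\cS^t$, $H^t$, $Q^t$ commute. We introduce two anticommuting variables and the differential
$$
D=\theta_1\,(H^t-E)+\theta_2\,(Q^t-G),\qquad D^2=0 .
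$$

We need the cohomology of $D$ on $\hat\cC=\cC[\theta_1,\theta_2]$. Here $\cC=\cC_{0,k}(K)$ is the space of functions of bounded span with $\cS^t\phi=K\phi$. Following \cite{CW20}, we first pass to densities. Let $\cD$ be the space of finitely supported functions, and put $\hat\cD=\cD[\theta_1,\theta_2]$. The shift acts freely on configurations, so there is a short exact sequence of complexes
\begin{equation}\label{eq:ses}
0\longrightarrow\hat\cD\xrightarrow{\ \cS^t-K\ }\hat\cD\xrightarrow{\ \int\ }\hat\cC\longrightarrow0,
\qquad \int\phi=\sum_{n\in\Z}K^{-n}(\cS^t)^n\phi .
\end{equation}

\begin{lemma}\label{lem:poincare}
$H^0(D,\hat\cD)=H^1(D,\hat\cD)=0$, and $\cS^t-K$ is injective on $H^2(D,\hat\cD)$.
\end{lemma}
\begin{proof}
The Jacobian matrix of $(\log K,E,G)$ with respect to the variables $\log z_i$ has rows $\big(1,\,z_ie'(z_i),\,z_iq'(z_i)\big)$. The three functions $1$, $ze'$, $zq'$ are linearly independent and $k\geq3$, so this matrix has rank three. Hence $K,E,G$ are algebraically independent, and $F$ is flat over the polynomial ring $\C[K,E,G]$.

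Write $\cD=\cD_0\otimes_\C F$, where $\cD_0$ consists of the $\C$-valued functions. By flatness it is enough to prove the statement with $\cD_0[K,E,G]$ in place of $\cD$. On this space the operator
$$
U=\exp\big(-\cS^t\,\partial_K-H^t\,\partial_E-Q^t\,\partial_G\big)
$$
is well defined and invertible, and
$$
UKU^{-1}=K-\cS^t,\qquad UEU^{-1}=E-H^t,\qquad UGU^{-1}=G-Q^t .
$$
Thus $D$ is conjugate to the Koszul differential $-\theta_1E-\theta_2G$, and $\cS^t-K$ to multiplication by $-K$. The cohomology of the Koszul differential is $\cD_0[K]\,\theta_1\theta_2$, on which $K$ is injective.
\end{proof}

\begin{proposition}\label{prop:vanishing}
For $k\geq3$ we have $H^1(D,\hat\cC)=0$.
\end{proposition}
\begin{proof}
The long exact sequence of \eqref{eq:ses} contains
$$
H^1(\hat\cD)\longrightarrow H^1(\hat\cC)\longrightarrow H^2(\hat\cD)\xrightarrow{\ \cS^t-K\ }H^2(\hat\cD).
$$
By Lemma \ref{lem:poincare} the first group is zero and the last map is injective.
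\end{proof}

\subsection{Any number of magnons}
\begin{theorem}\label{thm:bethe}
With $A$ as in Proposition \ref{prop:two}, the identities \eqref{eq:intertwine} hold for every $k$.
\end{theorem}
\begin{proof}
They hold for $k=1,2$. Let $k\geq3$, and assume them for fewer magnons. The failure of \eqref{eq:intertwine} is measured by
$$
f_H(x)=\Psi_k(Hz^x-Ez^x),\qquad f_Q(x)=\Psi_k(Qz^x-Gz^x).
$$

Let $I$ be a proper subinterval of $[1,k]$. The product of those factors $A(z_i,z_j)$ in \eqref{eq:bethe} for which $\{i,j\}\not\subset I$ is symmetric in the variables indexed by $I$. We can therefore antisymmetrise over these variables first, and the inductive hypothesis gives
$$
\Psi_k(H_Iz^x)=\Psi_k\Big(\sum_{i\in I}e(z_i)\,z^x\Big).
$$
Together with Lemma \ref{lem:cluster}, this shows that
\begin{equation}\label{eq:short}
f_H(x)=0\qquad\text{whenever } x_k-x_1>a .
\end{equation}
In the same way $f_Q(x)=0$ when the span of $x$ exceeds the range of $Q$. Hence $f_H,f_Q\in\cC$.

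The cochain $\theta_1f_H+\theta_2f_Q$ is obtained by applying $D$ to the function $x\mapsto\Psi_k(z^x)$, so it is a cocycle. By Proposition \ref{prop:vanishing} it equals $D\phi$ for some $\phi\in\cC$. If $\phi\neq0$, then by Lemma \ref{lem:span} the function $f_H=(H^t-E)\phi$ has span greater than $a$, which contradicts \eqref{eq:short}. So $\phi=0$, and $f_H=f_Q=0$.
\end{proof}

\section{The normal form of the scattering amplitude}\label{sec:normal}
We keep the notation of Section \ref{sec:bethe}, and we show that $A$ is the polynomial of the XXZ chain. Let us grade $\cP_2$ by assigning to $z_1^iz_2^j$ the \emph{gap} $j-i$. The homogeneous components are the subspaces $\C[K^{\pm1}]z_2^r$, and $\cH_2$ is the sum of those with $r>0$.

\subsection{Constraints from two magnons}
\begin{lemma}\label{lem:gap}
The highest gap occurring in $A$ is zero. In other words,
\begin{equation}\label{eq:Aexp}
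A=A_0(K)+A_1(K)z_1+\dots+A_d(K)z_1^d,\qquad A_0A_d\neq0,
\end{equation}
for some $d\geq0$ and some $A_j\in\C[K^{\pm1}]$.
\end{lemma}
\begin{proof}
We extend the scalars from $\C[K^{\pm1}]$ to $L=\C(K)$. Then $\cP_2$ becomes $L[z_2^{\pm1}]$ and $\cH_2$ becomes $M=z_2L[z_2]$. The map $\Psi_2$ takes values in the space $\Alt=(z_2-z_1)L[J]$ of antisymmetric elements, which has the basis $z_2^r-z_1^r$, $r\geq1$. We claim that $\Psi_2\colon M\to\Alt$ is bijective.

Let $g$ be the highest gap in $A$. For large $r$, the element $\Psi_2(z_2^r)$ has degree exactly $r+g$ in $z_2$. So the kernel and the cokernel of $\Psi_2|_M$ are finite dimensional, and the dimension of the cokernel exceeds that of the kernel by $g$. The lemma thus follows from the claim.

The kernel is stable under $H$, which raises the degree by \eqref{eq:two-top}. Hence it is zero. The cokernel is a finite dimensional $L[E]$-module, so it is killed by some $\chi(E)\neq0$. Since $L[z_2^{\pm1}]=M+\chi(E)L[z_2^{\pm1}]$, we get
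$$
\Psi_2\big(L[z_2^{\pm1}]\big)=\Psi_2(M)+\chi(E)\,\Psi_2\big(L[z_2^{\pm1}]\big)=\Psi_2(M).
$$
The left hand side is an $L[J]$-module. It contains $\Psi_2(z_2)=\alpha(z_2-z_1)$ and $\Psi_2(1)=-\beta(z_2-z_1)$, where $A=\alpha+\beta z_1$. As $\alpha$ and $\beta$ are coprime, it is the whole of $\Alt$.
\end{proof}

\begin{lemma}\label{lem:member}
Let $A$ be reduced and of the form \eqref{eq:Aexp}. Let $p\in\cP_2$ satisfy $\Psi_2(p)\in\Psi_2(\cH_2)$. If the nonzero component of $p$ of lowest gap has gap $\leq0$, then it is divisible by $A_0(K)$.
\end{lemma}
\begin{proof}
Write $p=v+p'$ with $v\in\cH_2$ and $\Psi_2(p')=0$, that is, $Ap'=\bar A\,\overline{p'}$. The rational function $h=p'/\bar A$ is symmetric, and $hA=\overline{p'}$ is a Laurent polynomial. So $h\alpha,h\beta\in\Lambda$, and $h\in\Lambda$ because $\alpha,\beta$ are coprime. We have $h\neq0$, since $p\notin\cH_2$.

Being symmetric, $h$ has lowest gap $\leq0$. The component of $\bar A$ of lowest gap is $A_0(K)$. Hence the lowest component of $p=v+\bar Ah$ is $A_0(K)$ times the lowest component of $h$.
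\end{proof}

\subsection{A fast magnon}
We now put $\mu=z_k$ and expand at $\mu=\infty$. For a configuration $x$ let $x'=(x_1,\dots,x_{k-1})$, and define
$$
s(z,\mu)=-\frac{A(\mu,z)}{A(z,\mu)},\qquad
v_x=\frac{\Psi_k(z^x)}{\prod_{i<k}A(z_i,\mu)}\in\C(z_1,\dots,z_{k-1})((\mu^{-1})).
$$
The function $s$ is the two-magnon scattering amplitude. Grouping the terms of \eqref{eq:bethe} according to the position of $\mu$, we obtain
\begin{equation}\label{eq:v}
v_x=\sum_{m=1}^k\mu^{x_m}\,\Psi_{k-1}\Big(\prod_{i<m}z_i^{x_i}\prod_{m\leq i<k}z_i^{x_{i+1}}s(z_i,\mu)\Big),
\end{equation}
where $\Psi_{k-1}$ is extended to rational functions.

\begin{lemma}\label{lem:fast}
For $k\geq2$ and every configuration $x$,
$$
v_x\in\mu^{x_k}\,\Psi_{k-1}(z^{x'})+\mu^{x_k-1}\,\Psi_{k-1}(\cH_{k-1})[[\mu^{-1}]] .
$$
In particular, $\Psi_k$ is injective on $\cH_k$.
\end{lemma}
\begin{proof}
Write $v_x=\mu^{x_k}\sum_nv_x^{(n)}\mu^{-n}$. By \eqref{eq:v} there is a constant $c$, independent of $x$, such that
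$$
v_x=\mu^{x_k}\Psi_{k-1}(z^{x'})+O(\mu^{x_{k-1}+c}).
$$
So $v_x^{(n)}=0$ for all $x$ if $n$ is sufficiently negative. Moreover, for fixed $n$ and $x'$,
\begin{equation}\label{eq:far}
v_x^{(n)}=\delta_{n,0}\,\Psi_{k-1}(z^{x'})\qquad\text{if } x_k \text{ is large}.
\end{equation}

Put $E'=\sum_{i<k}e(z_i)$ and $Hz^x=\sum_yH_{yx}z^y$. Theorem \ref{thm:bethe} gives
$$
\big(e(\mu)+E'\big)v_x=\sum_yH_{yx}v_y .
$$
Let $x^+=(x',x_k+a)$, and compare the coefficients of $\mu^{x_k+a-n}$ using \eqref{eq:top}. We find that $e_a\big(v_x^{(n)}-v_{x^+}^{(n)}\big)$ is a $\C[E']$-linear combination of elements $v_y^{(n')}$ with $n'<n$. Note that $\Psi_{k-1}(\cH_{k-1})$ is stable under multiplication by $E'$, again by Theorem \ref{thm:bethe}.

We now argue by induction on $n$. For $n\leq0$ we get $v_x^{(n)}=v_{x^+}^{(n)}$. Iterating $x\mapsto x^+$, we see that \eqref{eq:far} holds for all $x$. For $n>0$ the same equality holds modulo $\Psi_{k-1}(\cH_{k-1})$, and \eqref{eq:far} gives $v_x^{(n)}\in\Psi_{k-1}(\cH_{k-1})$.

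Injectivity follows by induction on $k$, by looking at the terms of an element of $\cH_k$ with the largest $x_k$.
\end{proof}

\begin{lemma}\label{lem:triangle}
After multiplying $A$ by a power of $K$, there is $n\geq0$ such that
$$
A=\sum_{0\leq j\leq i\leq n}c_{ij}\,z_1^iz_2^j,\qquad c_{00}\,c_{nn}\neq0 .
$$
Hence, in \eqref{eq:Aexp}, $A_0$ is a polynomial of degree $n$ with $A_0(0)\neq0$, and $A_j$ is a polynomial of degree at most $n-j$.
\end{lemma}
\begin{proof}
Let $i_{\min},i_{\max}$ and $j_{\min},j_{\max}$ be the extreme exponents of $z_1$ and of $z_2$ in $A$. For $x=(0,1)$ we have $v_x=\mu+z_1s(z_1,\mu)$. By Lemma \ref{lem:fast}, $s(z,\mu)$ is bounded at $\mu=\infty$, which means that $i_{\max}\leq j_{\max}$. Reflecting the chain preserves our hypotheses and replaces $A(z_1,z_2)$ with $A(z_2^{-1},z_1^{-1})$, so we also have $i_{\min}\leq j_{\min}$.

By Lemma \ref{lem:gap}, every monomial $z_1^iz_2^j$ of $A$ has $j\leq i$. So both inequalities are equalities, and the monomials with $j=j_{\max}$ and with $i=i_{\min}$ have $i=j$. It remains to normalise $i_{\min}=0$.
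\end{proof}

\subsection{The constraint from three magnons}
\begin{proposition}\label{prop:linear}
Up to a unit of $\Lambda$, either $A=1$ or
\begin{equation}\label{eq:Axxz}
A=1+\kappa^2z_1z_2-2\Delta\kappa\,z_1,\qquad \Delta,\kappa\in\C^* .
\end{equation}
\end{proposition}
\begin{proof}
If $d=0$ in \eqref{eq:Aexp}, then $A$ is symmetric and reduced, so it is a unit. Assume $d\geq1$. Then $n\geq d\geq1$ in Lemma \ref{lem:triangle}, so $A_0(K)$ is not a unit of $\C[K^{\pm1}]$.

Put $w=z\mu$. Then
$$
s(z,\mu)=-\frac{\sum_{j}w^jA_j(w)\,z^{-j}}{A_0(w)+\sum_{j\geq1}A_j(w)\,z^j},
$$
and by Lemma \ref{lem:triangle} the ratio $A_j(w)/A_0(w)$ is $O(w^{-j})$ at $w=\infty$. Define the numbers $\rho_m$, which are not all zero, by
$$
-\frac{w^dA_d(w)}{A_0(w)}=\sum_{m\geq0}\rho_m\,w^{-m}.
$$
Expanding the denominator of $s$ in a geometric series, we obtain $s(z,\mu)=\sum_{m\geq0}s_m(z)\mu^{-m}$, where the $s_m$ are Laurent polynomials of the form
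\begin{equation}\label{eq:sm}
s_m(z)=\rho_m\,z^{-m-d}+\text{higher powers of }z .
\end{equation}

Consider the configuration $x=(0,r,r+1)$, with $r\geq1$. By \eqref{eq:v},
$$
v_x=\Psi_2\Big(\mu^{r+1}z_2^r+\mu^r\,s(z_2,\mu)\,z_2^{r+1}+s(z_1,\mu)\,s(z_2,\mu)\,z_1^rz_2^{r+1}\Big).
$$
By Lemma \ref{lem:fast}, the coefficient of each power of $\mu$ lies in $\Psi_2(\cH_2)$. We apply Lemma \ref{lem:member} to two of these coefficients.

The coefficient of $\mu^1$ is $\Psi_2\big(s_{r-1}(z_2)z_2^{r+1}\big)$. By \eqref{eq:sm}, its argument is $\rho_{r-1}z_2^{2-d}$ plus terms of higher gap. If $d\geq2$, then $A_0(K)$ divides $\rho_{r-1}$. This forces $\rho_{r-1}=0$ for all $r\geq1$, a contradiction. Hence $d=1$, and
$$
s_0(z)=-1+\rho_0\,z^{-1}.
$$

The coefficient of $\mu^0$ is $\Psi_2(p)$, where
$$
p=s_r(z_2)\,z_2^{r+1}+s_0(z_1)\,s_0(z_2)\,z_1^rz_2^{r+1}=\rho_r-\rho_0K^r+\text{terms of positive gap}.
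$$
Therefore
\begin{equation}\label{eq:divides}
A_0(K)\ \text{ divides }\ \rho_r-\rho_0K^r\qquad\text{for all } r\geq1 .
\end{equation}
If $\rho_0=0$, then \eqref{eq:divides} gives $\rho_r=0$ for all $r$, which is impossible. So $\rho_0\neq0$, and \eqref{eq:divides} with $r=1$ gives $n=1$. Thus $A=c_{00}+c_{11}z_1z_2+c_{10}z_1$ with three nonzero coefficients, which is \eqref{eq:Axxz}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{(1) implies (3).} Take $A$ as in Proposition \ref{prop:linear}; if $A=1$, put $\Delta=0$ and $\kappa=1$. The symbol of $H_{\Delta,\kappa}$ is $e^0(z)=\kappa z+(\kappa z)^{-1}$. We check that
\begin{equation}\label{eq:xxz-bethe}
\Psi_k(H_{\Delta,\kappa}v)=\sum_ie^0(z_i)\;\Psi_k(v),\qquad v\in\cH_k,
\end{equation}
which is the classical Bethe ansatz. For $k=2$ the only case not covered by \eqref{eq:two-free} is
$$
\big(e^0(z_1)+e^0(z_2)\big)z_2-H_{\Delta,\kappa}z_2=\kappa^{-1}\big(1+\kappa^2K-2\Delta\kappa z_2\big).
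$$
The right hand side is $\bar A$ times a symmetric polynomial, so $\Psi_2$ kills it. For $k\geq3$ every configuration has span greater than $1$, and \eqref{eq:xxz-bethe} follows by induction exactly as \eqref{eq:short} did.

By \eqref{eq:xxz-bethe} and Theorem \ref{thm:bethe}, $\Psi_k$ intertwines both $H$ and $H_{\Delta,\kappa}$ with multiplication operators. It is injective on $\cH_k$ by Lemma \ref{lem:fast}. Hence $[H,H_{\Delta,\kappa}]$ vanishes on every $\cH_k$, and so it is zero.

\emph{(3) implies (2).} The commutator of two neutral charges of a full range Hamiltonian is a charge with zero symbol, so it vanishes by Proposition \ref{prop:symbol}. Apply this to $H_{\Delta,\kappa}$, of which $H$ is a charge, and to $H$, of which $H_{\Delta,\kappa}$ is a charge. We conclude that the two Hamiltonians have the same neutral charges and that these commute. They include $Q_2,Q_3,\ldots$, which are linearly independent.

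Clearly (2) implies (1). It remains to list the neutral charges of $H_{\Delta,\kappa}$. If $\Delta=0$, the fermion bilinears
$$
\int c_r^\dagger c_0,\qquad c_j=b_j\prod_{i<j}(1-2n_i),
$$
are charges with symbols $z^r$, $r\in\Z$. By Proposition \ref{prop:symbol} they span all the neutral charges.

Let $\Delta\neq0$, let $A$ be given by \eqref{eq:Axxz}, and let $Q$ be a neutral charge whose symbol $q$ has degree $b\geq1$. For $a=1$ the space $\mathcal E$ in the proof of Proposition \ref{prop:two} is one-dimensional. So $\Psi_2\circ Q$ is a multiple of $\Psi_2|_{\cH_2}$, and evaluating at $z_2^r$ for large $r$ shows that the factor is $G=q(z_1)+q(z_2)$. Thus $\Psi_2(Gz_2)\in\Psi_2(\cH_2)$. The lowest component of $Gz_2$ is $(q_bK^b+q_{-b})z_2^{1-b}$, and by Lemma \ref{lem:member} it is divisible by $1+\kappa^2K$. This fixes $(q_b,q_{-b})$ up to a factor. We can therefore lower the degree of $q$ by subtracting a multiple of $Q_{b+1}$. By induction and Proposition \ref{prop:symbol}, $Q$ is a linear combination of $N,Q_2,\dots,Q_{b+1}$. \qed

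\section{Applications: two-body Hamiltonians of arbitrary range}\label{sec:applic}
Theorem \ref{main} replaces the search for a charge of unknown range with the computation of a single commutator.

\subsection{Two-spin interactions}
\begin{corollary}\label{cor:spin}
Let $a\geq2$, and let
$$
H=hN+\int\sum_{r=1}^a\left(e_r\,b_r^\dagger b_0+e_{-r}\,b_0^\dagger b_r+V_r\,n_0n_r\right)
$$
satisfy \eqref{eq:nondeg}. Then every neutral charge of $H$ is a linear combination of $N$ and $H$.
\end{corollary}
\begin{proof}
We compute the coefficient of $\int b_0^\dagger n_1b_{a+1}$ in $[H_{\Delta,\kappa},H]$. A monomial with window $[0,a+1]$ can arise in two ways. One is a term of $H_{\Delta,\kappa}$ on the sites $\{a,a+1\}$ commuted with a term of $H$ on $\{0,a\}$; this does not involve the site $1$, because $a\geq2$. The other is a term on $\{0,1\}$ commuted with a term on $\{1,a+1\}$. So the only contribution comes from
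$$
\big[\kappa^{-1}b_0^\dagger b_1,\;e_{-a}b_1^\dagger b_{a+1}\big]=\kappa^{-1}e_{-a}\,b_0^\dagger(1-2n_1)b_{a+1}.
$$
The coefficient is $-2\kappa^{-1}e_{-a}\neq0$, and condition (3) of Theorem \ref{main} fails.
\end{proof}

For isotropic chains we can also determine the charges that are not neutral.

\begin{corollary}\label{cor:heis}
Let $H=\sum_j\sum_{r=1}^aJ_r\,\vec S_j\cdot\vec S_{j+r}$, with $a\geq2$, $J_a\neq0$ and $\gcd\{r\mid J_r\neq0\}=1$. Every charge of $H$ is a linear combination of $H$ and of the three components of the total spin.
\end{corollary}
\begin{proof}
Up to a constant, $H$ has the form considered in Corollary \ref{cor:spin}, with $e_{\pm r}=J_r/2$. Since $e_a+e_{-a}\neq0$, Proposition \ref{prop:symbol}(2) shows that the charges of nonzero weight are spanned by $\int b_0^\dagger$ and $\int b_0$.
\end{proof}
For $a=2$ this was proved by Shiraishi \cite{S24}.

\subsection{Spinless fermions}
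\begin{corollary}
Let $a\geq2$, and let
$$
H=hN+\int\sum_{r=1}^a\left(e_r\,c_r^\dagger c_0+e_{-r}\,c_0^\dagger c_r+V_r\,n_0n_r\right)
$$
satisfy \eqref{eq:nondeg}. Then $H$ has a neutral charge independent of $N$ and $H$ if and only if $V_1=\dots=V_a=0$.
\end{corollary}
\begin{proof}
Suppose that $[H_{\Delta,\kappa},H]=0$, and expand the commutator in fermionic monomials. As in Corollary \ref{cor:spin}, the monomial $\int n_0c_1^\dagger c_{a+1}$ arises only from $[2\Delta n_0n_1,\,e_{-a}c_1^\dagger c_{a+1}]$. Its coefficient is $2\Delta e_{-a}$, so $\Delta=0$, and $H$ is bilinear by Theorem \ref{main}. The converse is clear.
\end{proof}

\section{Stretched and degenerate Hamiltonians}\label{sec:stretch}
The second condition in \eqref{eq:nondeg} enters the proof only through Lemma \ref{lem:diffraction}. The proof of that lemma needs only that no $\zeta\neq1$ leaves both $e$ and $q$ invariant under $z\mapsto\zeta z$. This gives a more general statement.

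\begin{theorem}
Let $H$ have full range and a neutral charge independent of $N$ and $H$. Then either $H$ commutes with some $H_{\Delta,\kappa}$, or there is a root of unity $\zeta\neq1$ such that the symbols of all its neutral charges are invariant under $z\mapsto\zeta z$.
\end{theorem}
\begin{proof}
Suppose that there is no such $\zeta$. For each of the finitely many $\zeta\neq1$ that leave $e$ invariant, the charges with $\zeta$-invariant symbol form a proper subspace of the neutral charges. So do the linear combinations of $N$ and $H$. Choose $Q$ outside the union of these subspaces. Sections \ref{sec:bethe} and \ref{sec:normal} then apply to $H$ and $Q$ without change.
\end{proof}

The second alternative does occur. For $d\geq2$, the stretched Hamiltonian
$$
\int\big(b_d^\dagger b_0+b_0^\dagger b_d+2\Delta\,n_0n_d\big)
$$
describes $d$ interlaced XXZ chains, so it has infinitely many charges. By the computation in the proof of Corollary \ref{cor:spin}, it commutes with no Hamiltonian of the form \eqref{eq:xxz}. The Bariev chain \cite{Ba91} is an example in which the sublattices interact.

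The full range condition is needed too. Conjugate $H_{\Delta,1}$ by $\prod_j\exp(i\varphi\,n_jn_{j+1})$, with $e^{i\varphi}\neq1$. The result is an integrable Hamiltonian of range $3$ with symbol $z+z^{-1}$. It commutes with no Hamiltonian of the form \eqref{eq:xxz}, because a neutral charge of the latter whose symbol has degree one has range one.

\section{Final remarks}
We have proved that a nondegenerate spin-$\frac12$ chain conserving the magnetisation has either no neutral charges beyond $N$ and $H$, or infinitely many, and that in the second case it belongs to the XXZ or to the free fermion hierarchy. The theorem also applies to any Hamiltonian having one nondegenerate charge $H'$ and a further neutral charge commuting with $H'$ and independent of $N$ and $H'$: it suffices to apply it to $H'$.

There is no conflict with the long range integrable deformations of \cite{BBL08,BFLL13}. These are formal series in a coupling constant, whose range grows with the order. Their truncations have approximately conserved charges \cite{SM23}. Theorem \ref{main} shows that a nondegenerate truncation has no nontrivial neutral charge unless it commutes with an XXZ chain.

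We have not proved the dichotomy for chains that do not conserve the magnetisation, for higher spin, or in the cases left out in Section \ref{sec:stretch}. Lemma \ref{lem:poincare} holds for any space with three commuting operators, so the cohomological step is available more widely. For higher spin and for stretched hopping the scattering amplitude has more freedom, and the main task is to find the analogue of Proposition \ref{prop:linear}.

\appendix
\section{Proof of Lemma \ref{lem:diffraction}}\label{app:diffraction}
Put $z=z_1$ and $\mu=z_2$, and work in the field $\C(z)((\mu^{-1}))$. Let $\zeta^a=1$, and substitute $\xi=\zeta\mu t$ in the equation $e(\xi)+e(K/\xi)=E$. After dividing by $\mu^a$ it becomes
$$
e_a(t^a-1)+O(\mu^{-1})=0 .
$$
By Hensel's lemma it has a solution $t=1+\eta$ with $\eta=O(\mu^{-1})$. So we obtain a pair of roots
$$
w_2=\zeta\mu\,(1+\eta),\qquad w_1=K/w_2=\zeta^{-1}z\,(1+\eta)^{-1}.
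$$
As $\zeta$ varies, these are all the $2a$ roots, and $\zeta=1$ gives $(w_1,w_2)=(z,\mu)$. Suppose that for some $\zeta$ we also have $q(w_1)+q(w_2)=G$. We will show that $e$ and $q$ are both invariant under $z\mapsto\zeta z$. This forces $\zeta=1$ and proves the lemma.

For every $h$ in the span of $1,e,q$ we have
\begin{equation}\label{eq:h}
h(w_1)+h(w_2)=h(z)+h(\mu).
\end{equation}
Choose a basis $1,f,g$ of this span such that the highest power $z^m$ occurring in $g$ has $m\geq1$ and is higher than all the powers occurring in $f$. This is possible because $e_a\neq0$.

Write $\dot h(z)=zh'(z)$ and $u=z\partial_z\log w_2$, so that $z\partial_z\log w_1=1-u$. Applying $z\partial_z$ to \eqref{eq:h} gives
$$
u\,\big(\dot h(w_2)-\dot h(w_1)\big)=\dot h(z)-\dot h(w_1).
$$
Eliminating $u$ between the cases $h=f$ and $h=g$, we get
$$
\big(\dot f(z)-\dot f(w_1)\big)\big(\dot g(w_2)-\dot g(w_1)\big)=\big(\dot g(z)-\dot g(w_1)\big)\big(\dot f(w_2)-\dot f(w_1)\big).
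$$
The right hand side is $O(\mu^{m-1})$. The coefficient of $\mu^m$ on the left is a nonzero multiple of $\dot f(z)-\dot f(\zeta^{-1}z)$. Hence $f(\zeta z)=f(z)$.

Equation \eqref{eq:h} for $h=f$ now reads
$$
f\big(\mu(1+\eta)\big)-f(\mu)=f(z)-f\big(z(1+\eta)^{-1}\big).
$$
Suppose that $\eta\neq0$, and divide by $\eta$. The right hand side becomes $\dot f(z)+O(\mu^{-1})$, with $\dot f(z)\neq0$. The left hand side becomes $\dot f(\mu)\big(1+O(\mu^{-1})\big)$. Its leading power of $\mu$ is not $\mu^0$, because $\dot f$ has no constant term. This is a contradiction, so $\eta=0$.

Finally, with $\eta=0$, equation \eqref{eq:h} says that $h(\zeta\mu)-h(\mu)=h(z)-h(\zeta^{-1}z)$. Both sides are therefore constant, and they vanish because they have no constant term. So $e$ and $q$ are both invariant. \qed

\end{document}
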